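\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\Delta}}
\DeclareMathOperator{\dist}{dist}

\title{Approximation Schemes for the Exact Matching Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Exact Matching} problem asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. D\"urr, El Maalouly and Wulf gave a deterministic 3-approximation, in bipartite graphs, for maximizing the number of red edges of a perfect matching without exceeding $k$. They asked for a better ratio, possibly a PTAS, and for an approximation in general graphs.

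We give a deterministic PTAS for bipartite graphs. It also handles arbitrary non-negative edge weights written in binary, for which the exact problem is \textbf{NP}-hard. For general graphs we give a deterministic polynomial-time scheme with additive error $\eps\nu$, where $\nu$ is the maximum weight of a matching. In particular, if some perfect matching has $k$ red edges, we find one with between $k-\eps n$ and $k$ red edges. Both algorithms always return a perfect matching and never exceed $k$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Exact Matching} (EM) consists of an $n$-vertex graph with red and blue edges and an integer $k$. The question is whether some perfect matching has exactly $k$ red edges. The problem is due to Papadimitriou and Yannakakis \cite{PY}, and Mulmuley, Vazirani and Vazirani \cite{MVV} solved it in randomized polynomial time. For general graphs, no deterministic polynomial-time algorithm is known.

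There has been recent progress on exact algorithms. El Maalouly, Haslebacher, Taubner and Wulf \cite{EHTW} find a perfect matching of $j$-th smallest weight in time $n^{O(j)}$. Goel \cite{Goel} derives a deterministic $2^{n^{o(1)}}$-time algorithm for general graphs from recently announced lower bounds for the permanent. A preprint of Du \cite{Du} claims a deterministic polynomial-time algorithm for bipartite graphs. We have not verified that claim, and we use none of these results.

\paragraph*{Approximating EM.}
Strong approximations are known if the output need not be perfect. Yuster \cite{Yuster} obtains exactly $k$ red edges while leaving at most two vertices uncovered, and budgeted matching has a PTAS \cite{BBGS}. Much less is known if the output has to be perfect. For bipartite YES-instances, El Maalouly \cite{ElM} finds a perfect matching with between $k/2$ and $3k/2$ red edges. D\"urr, El Maalouly and Wulf \cite{DEW} find one with between $k/3$ and $k$ red edges. They leave open whether their ratio can be improved, possibly to a PTAS, and whether general graphs admit an approximation algorithm.

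\paragraph*{Our contribution.}
We study the following weighted form of the problem \textsc{EM-opt} of \cite{DEW}. The original problem is the case where red edges have weight $1$ and blue edges have weight $0$.

\begin{quote}
\textsc{Weighted EM-opt}\\
\textbf{Input:} A graph $G=(V,E)$, weights $w\colon E\to\mathbb Z_{\ge0}$ in binary, and an integer $k$.\\
\textbf{Task:} Among the perfect matchings $M$ with $w(M)\le k$, find one of largest weight.
\end{quote}

We write $k^*$ for the optimal value. Running times below omit a factor polynomial in the input length.

\begin{theorem}\label{thm:bip}
There is a deterministic algorithm that, given $\eps\in(0,1]$ and a feasible bipartite instance of \textsc{Weighted EM-opt}, computes in time $n^{O(1/\eps^5)}$ a perfect matching $M$ with
\[(1-\eps)k^*\le w(M)\le k.\]
\end{theorem}

\begin{theorem}\label{thm:gen}
There is a deterministic algorithm that, given $\eps\in(0,1]$ and any feasible instance of \textsc{Weighted EM-opt}, computes in time $n^{O(1/\eps^2)}$ a perfect matching $M$ with
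\[k^*-\eps\nu\le w(M)\le k.\]
Here $\nu$ is the maximum weight of a matching in $G$, perfect or not.
\end{theorem}

Theorem~\ref{thm:bip} replaces the ratio $3$ of \cite{DEW} by $1+\eps$ and extends it to binary weights. For such weights the exact problem is \textbf{NP}-hard, since disjoint 4-cycles encode \textsc{Subset Sum}. If the claim of \cite{Du} holds, it supersedes Theorem~\ref{thm:bip} for polynomially bounded weights. It does not give the theorem for binary weights by the usual rounding, because a matching that is feasible for rounded weights may exceed $k$.

To our knowledge, Theorem~\ref{thm:gen} is the first deterministic polynomial-time approximation for EM in general graphs that returns a perfect matching. In the red-blue case, $\nu$ is at most $n/2$ and at most the number of red edges. The theorem is therefore a PTAS whenever $k^*$ is a constant fraction of either quantity. We do not obtain a multiplicative guarantee in general graphs when $k^*$ is much smaller than $\nu$.

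Both algorithms rest on one dichotomy. A simple procedure tries to reach the target weight. If it fails, its final state reveals a cut that has substantial weight on both sides and that an optimal matching crosses only a constant number of times. We guess the crossing edges, split the graph along the cut, and start again. Since each split separates substantial weight, a constant number of splits is enough.

\section{Preliminaries}

\subsection{Definitions and notations}

Graphs are simple, and paths, cycles and matchings are identified with their edge sets. For a function $f$ and a set $X$ we write $f(X)=\sum_{x\in X}f(x)$. The set of edges with exactly one end in $S\subseteq V$ is $\delta(S)$. A connected component is \emph{proper} if it has more than two vertices. Every alternating cycle lies in a proper component.

Throughout, $M^*$ is a fixed optimal solution, so $w(M^*)=k^*$. A spanning subgraph $H$ of $G$ is \emph{admissible} if it contains $M^*$. To \emph{fix} an edge means to delete all other edges that share an end with it, so that it becomes a component on its own. Fixing edges of $M^*$ preserves admissibility.

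The following digraph is the weighted version of the one used in \cite{ElM,DEW}.

\begin{definition*}[The digraph $H_M$]
Let $H$ be bipartite with sides $A$ and $B$, and let $M$ be a perfect matching of $H$. To obtain $H_M$, direct the edges of $M$ from $A$ to $B$ and all other edges from $B$ to $A$. An arc $e$ has \emph{length} $w(e)$. Its \emph{gain} $w_M(e)$ is $-w(e)$ if $e\in M$, and $w(e)$ otherwise.
\end{definition*}

\subsection{Observations on $H_M$}

We use three standard facts. Paths and cycles in $H_M$ are always directed.

\begin{observation}\label{obs}
Let $M$ and $M'$ be perfect matchings of a bipartite graph $H$.
\begin{enumerate}
\item If $C$ is a cycle of $H_M$, then $M\sd C$ is a perfect matching, and its weight is $w(M)+w_M(C)\le w(M)+w(C)$.
\item The set $M\sd M'$ is a union of vertex-disjoint cycles of $H_M$ with total gain $w(M')-w(M)$. Its arcs of positive gain belong to $M'$.
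\item A closed walk in $H_M$ with at most $2n$ arcs decomposes into at most $n$ cycles. Their lengths add up to the length of the walk, and their gains add up to its gain.
\end{enumerate}
\end{observation}

\subsection{Previous ideas}

The algorithms of \cite{ElM,DEW} start from a perfect matching of minimum weight. They repeatedly switch along a short cycle of positive gain, which they find by dynamic programming over walks. Our bipartite algorithm uses the same loop. The next proposition adapts their subroutine to binary weights by rounding the lengths.

\begin{proposition}\label{prop:dp}
Given $H_M$ and rationals $\ell,g>0$, one can in polynomial time either find a cycle of length at most $2\ell$ and gain at least $g/n$, or correctly report that no cycle has length at most $\ell$ and gain at least $g$.
\end{proposition}

\begin{proof}
Give each arc $e$ the rounded length $\lfloor n\,w(e)/\ell\rfloor$. Compute a closed walk of maximum gain among those with at most $n$ arcs and rounded length at most $n$. This is done by a dynamic program indexed by the two ends of a walk, its number of arcs and its rounded length.

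Every cycle of length at most $\ell$ is such a walk. So if no walk of gain at least $g$ is found, the report is correct. Otherwise the walk found has length at most $(\ell/n)(n+n)=2\ell$. By Observation~\ref{obs}, one of its cycles has gain at least $g/n$.
\end{proof}

For general graphs we use two other known tools. The first is to switch an alternating cycle one edge at a time, as in \cite{Yuster,BBGS}. The second is the primal-dual search of Edmonds \cite{Edmonds}. In both settings we choose a cut by averaging over the radius of a growing region, a standard device from cut approximation \cite{LR}.

\subsection{Assumptions}\label{sec:assume}

We first compute a perfect matching of minimum weight \cite{Edmonds}. This decides feasibility and solves the instance if $k^*=0$. From now on the instance is feasible and $k^*\ge1$.

Each algorithm builds a list of perfect matchings and returns the heaviest one of weight at most $k$. Call a perfect matching \emph{good} if it satisfies the inequalities of the theorem being proved. It suffices that the list contains a good matching. We may therefore \emph{guess} information about $M^*$ by trying all possibilities and merging the lists.

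\subsection{Branching on cuts}

Let $\mu\colon V\to\mathbb R_{\ge0}$ be a function, which we call \emph{mass}, and let $\gamma>0$ and $q\ge1$.

\begin{definition*}[Splitting set]
Let $H$ be admissible. A set $S\subseteq V$ is \emph{splitting} for $H$ if it lies in a proper component $Z$ of $H$ and
\[\mu(S)\ge\gamma,\qquad \mu(Z\setminus S)\ge\gamma,\qquad |M^*\cap\delta(S)|\le q.\]
\end{definition*}

\begin{lemma}\label{lem:branch}
Let $H_0$ be admissible and let $d\ge\mu(V)/\gamma$ be a positive integer. Suppose that a polynomial-time procedure maps each spanning subgraph $H$ of $H_0$ to a list of perfect matchings of $H$ and a list of $n^{O(1)}$ vertex sets. Suppose also that, whenever $H$ is admissible, one of the matchings is good or one of the sets is splitting for $H$. Then a list containing a good matching can be computed in time $n^{O(qd)}$ from $H_0$, $q$ and $d$, without knowing $\mu$.
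\end{lemma}

\begin{proof}
We explore a search tree of depth $d$ with root $H_0$. At a node $H$ we run the procedure and record its matchings. For every listed set $S$ and every matching $F\subseteq\delta(S)$ of $H$ with $|F|\le q$, we create a child by deleting $\delta(S)\setminus F$ and fixing the edges of $F$. The tree has $n^{O(qd)}$ nodes.

Assume that no recorded matching is good. Starting at the root, repeatedly move to the child given by a splitting set $S$ and by $F=M^*\cap\delta(S)$. All graphs on this path are admissible, so we can make $d$ moves.

Along the path we maintain a partition of $V$ such that each proper component lies inside one class. We begin with the single class $V$. When $S\subseteq Z$ is used, let $Y$ be the class containing $Z$, and replace $Y$ by $S$ and $Y\setminus S$. In the child no proper component contains an edge of $\delta(S)$, so the invariant is kept. Both new classes have mass at least $\gamma$. After $d$ moves there are $d+1$ classes of mass at least $\gamma$, which contradicts $d\ge\mu(V)/\gamma$.
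\end{proof}

\section{A PTAS in bipartite graphs}\label{sec:bip}

In this section we prove Theorem~\ref{thm:bip}. We guess the power of two $K$ with $K/2<k^*\le K$, for which there are $O(1+\log k)$ choices, and set
\[
\ell=\frac{\eps K}{4},\qquad \lambda=\frac{\eps\ell}{384},\qquad
\gamma=\frac{\lambda^2}{\ell},\qquad q=\frac{4K}{\lambda}.
\]
The mass $\mu(x)$ of a vertex is half the weight of the edge of $M^*$ at $x$. Thus $\mu(V)=k^*\le K$.

Fewer than $K/\lambda$ edges of $M^*$ have weight above $\lambda$. We guess them, fix them, and delete all other edges of weight above $\lambda$. Call the result $H_0$. In every subgraph of $H_0$, the edges of proper components have weight at most $\lambda$. We apply Lemma~\ref{lem:branch} with the following procedure.

\begin{algorithm}\label{alg:bip}
The input is a spanning subgraph $H$ of $H_0$.
\begin{enumerate}
\item If $H$ has no perfect matching, stop. Otherwise let $M$ be one of minimum weight, and list it.
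\item While $w(M)\le K$, apply Proposition~\ref{prop:dp} to $H_M$ with $\ell$ and $g=\lambda/n$. If it finds a cycle $C$, replace $M$ by $M\sd C$ and list the new matching. Otherwise leave the loop.
\item For the final $M$, list all balls $\{x:\dist(v,x)\le\theta\}$ with $v\in V$ and $\theta\ge0$. Here $\dist$ is the distance in $H_M$ with respect to the lengths.
\end{enumerate}
\end{algorithm}

\begin{definition*}[Stuck matching]
A perfect matching $M$ of $H$ is \emph{stuck} if $w(M)<(1-\eps)k^*$ and every cycle of $H_M$ of length at most $\ell$ has gain less than $\lambda/n$.
\end{definition*}

\begin{lemma}\label{lem:loop}
Algorithm~\ref{alg:bip} runs in time polynomial in the input length and $1/\eps$, and lists at most $n^2$ sets. If $H$ is admissible and no listed matching is good, then the final matching is stuck.
\end{lemma}

\begin{proof}
Each switch raises the weight by at least $\lambda/n^2$, so there are $O(n^2/\eps^2)$ iterations. Each vertex is the center of at most $n$ distinct balls.

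Let $H$ be admissible and suppose that no listed matching is good. The first matching has weight at most $k^*$. If the current matching $M$ has weight at most $k^*$, then $w(M)<(1-\eps)k^*$, as $M$ is not good. Since $2\ell=\eps K/2<\eps k^*$, the next matching again has weight at most $k^*$. Hence all listed matchings have weight below $(1-\eps)k^*\le K$. The loop therefore ends with the report of Proposition~\ref{prop:dp}, and the final matching is stuck.
\end{proof}

It remains to show that a stuck matching reveals a cut.

\begin{lemma}\label{lem:bipmain}
Let $H\subseteq H_0$ be admissible and let $M$ be stuck. Then some ball of $H_M$ is splitting for $H$.
\end{lemma}

\subsection{Overview of the main proof}

Fix $H$ and $M$ as in Lemma~\ref{lem:bipmain}. Short cycles gain almost nothing, so most of the gain of $M\sd M^*$ lies on long cycles. One of them contains a short path $Q$ with large gain.

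The digraph $H_M$ has no short way back from the end of $Q$ to its beginning, since that would close a short walk with positive gain. A small ball around a vertex near the end of $Q$ therefore misses the beginning of $Q$. Both ends of $Q$ carry mass. Finally, $M\cup M^*$ has total length at most $2K$, so it crosses the boundary of a typical ball only a few times.

\subsection{Finding a short path with large gain}

\begin{lemma}\label{lem:path}
Some cycle of $M\sd M^*$ contains a path $Q$ with $w(Q)\le\ell/2$ and $w_M(Q)\ge8\lambda$.
\end{lemma}

\begin{proof}
The cycles of $M\sd M^*$ have total length at most $2K$ and total gain more than $\eps K/2$. There are at most $n$ of them, so those of length at most $\ell$ have total gain less than $\lambda$. As $\lambda\le\eps K/4$, the cycles longer than $\ell$ have total gain at least $\eps K/4$.

Every arc on these cycles has length at most $\lambda\le\ell/6$. From each long cycle, greedily cut off paths with lengths in $[\ell/6,\ell/3)$, and attach the remainder, which is shorter than $\ell/6$, to the last path. This gives at most $12K/\ell$ paths, each of length at most $\ell/2$. One of them has gain at least
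\[\frac{\eps K}{4}\cdot\frac{\ell}{12K}=\frac{\eps\ell}{48}=8\lambda.\qedhere\]
\end{proof}

\subsection{Separating the two ends of the path}

Let $Z$ be the component of $H$ containing $Q$. It is proper.

\begin{lemma}\label{lem:ends}
There is a vertex $v$ on $Q$ such that, for every $\theta\in[2\lambda,3\lambda]$, the ball $S_\theta=\{x:\dist(v,x)\le\theta\}$ satisfies $S_\theta\subseteq Z$, $\mu(S_\theta)\ge\gamma$ and $\mu(Z\setminus S_\theta)\ge\gamma$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_r$ be the vertices of $Q$ in order, and let $h_s$ be the gain of $Q$ from $x_0$ to $x_s$. Then $h_0=0$, $h_r\ge8\lambda$, and consecutive values differ by at most $\lambda$. Let $i$ be the first index with $h_i\ge\lambda$, and let $j$ be the last index with $h_j\le7\lambda$. We have
\[h_s<2\lambda\quad\text{for } s\le i,\qquad\qquad h_s>6\lambda\quad\text{for } s\ge j.\]
In particular $i<j$. Let $Q_1$ be the part of $Q$ from $x_0$ to $x_i$, and $Q_2$ the part from $x_j$ to $x_r$. Each has gain at least $\lambda$. By Observation~\ref{obs}, each contains edges of $M^*$ of total weight at least $\lambda$.

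We claim that $\dist(v,x)>3\lambda$ for all vertices $v$ of $Q_2$ and $x$ of $Q_1$. The part of $Q$ from $x$ to $v$ has gain more than $4\lambda$. A path from $v$ to $x$ of length at most $3\lambda$ has gain at least $-3\lambda$. Together they would form a closed walk with at most $2n$ arcs, length at most $\ell/2+3\lambda\le\ell$, and gain more than $\lambda$. One of its cycles would have gain more than $\lambda/n$, which is impossible because $M$ is stuck. This proves the claim.

Cut $Q_2$ greedily into paths of length less than $2\lambda$, all but the last of length at least $\lambda$. There are at most $\ell/(2\lambda)+1\le\ell/\lambda$ of them. One of them, $Q_3$, contains edges of $M^*$ of total weight at least $\lambda^2/\ell=\gamma$. Let $v$ be the first vertex of $Q_3$.

For $\theta\in[2\lambda,3\lambda]$, the ball $S_\theta$ lies in $Z$, contains all vertices of $Q_3$, and contains no vertex of $Q_1$. Hence $\mu(S_\theta)\ge\gamma$ and $\mu(Z\setminus S_\theta)\ge\lambda\ge\gamma$.
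\end{proof}

\subsection{Choosing the radius}

\begin{proof}[Proof of Lemma~\ref{lem:bipmain}]
Take $v$ from Lemma~\ref{lem:ends}. An arc $e=(x,y)$ leaves $S_\theta$ exactly when $\dist(v,x)\le\theta<\dist(v,y)$. These values of $\theta$ form an interval of length at most $w(e)$. Since $w(M\cup M^*)\le2K$, there is a $\theta\in[2\lambda,3\lambda]$ for which at most $2K/\lambda$ arcs of $M\cup M^*$ leave $S_\theta$.

As $M\sd M^*$ is a union of cycles, equally many of its arcs enter and leave $S_\theta$. No arc $(a,b)$ of $M\cap M^*$ enters $S_\theta$. Indeed, $b\ne v$ because $v$ lies on a cycle of $M\sd M^*$, and $(a,b)$ is the only arc of $H_M$ into $b$. So $b\in S_\theta$ implies $a\in S_\theta$.

Thus $|M^*\cap\delta(S_\theta)|\le4K/\lambda=q$. By Lemma~\ref{lem:ends}, $S_\theta$ is splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
By Lemmas~\ref{lem:loop} and~\ref{lem:bipmain}, Algorithm~\ref{alg:bip} meets the hypothesis of Lemma~\ref{lem:branch} when $K$ and $H_0$ are guessed correctly. We have $q=O(1/\eps^2)$, and we can take $d=\lceil K/\gamma\rceil=O(1/\eps^3)$. For each $K$ there are $n^{O(1/\eps^2)}$ guesses for $H_0$. The total time is $n^{O(1/\eps^5)}$.
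\end{proof}

\section{An additive scheme in general graphs}\label{sec:gen}

We now prove Theorem~\ref{thm:gen}, with new values of the parameters. This time the algorithm knows the mass. Build a matching greedily, scanning the edges by non-increasing weight. Let $\mu(x)$ be the weight of the greedy edge at $x$, or $0$ if there is none. Every edge is either chosen or blocked by an edge that is at least as heavy. Hence
\begin{equation}\label{eq:cover}
w(ab)\le\mu(a)+\mu(b)\quad\text{for all }ab\in E,\qquad\qquad \Lambda:=\mu(V)\le2\nu.
\end{equation}
As $k^*\ge1$, we have $\Lambda>0$. Set
\[\lambda=\frac{\eps\Lambda}{148},\qquad\gamma=\lambda,\qquad q=\frac{6\Lambda}{\lambda}.\]
Since $74\lambda\le\eps\nu$, every perfect matching with weight in $[k^*-74\lambda,\,k^*]$ is good.

Fewer than $\Lambda/\lambda$ vertices have mass above $\lambda$. We guess and fix the edges of $M^*$ at these vertices, and call the result $H_0$. In every subgraph of $H_0$, the vertices of proper components have mass at most $\lambda$, and their edges have weight at most $2\lambda$.

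For a matching $N$, define edge costs by
\[c_N(ab)=\begin{cases}0&\text{if }ab\in N,\\ \mu(a)+\mu(b)&\text{otherwise.}\end{cases}\]
If $M$ is a perfect matching, then $c_N(M)$ is the mass of the vertices covered by $M\setminus N$. These include all vertices covered by $N\setminus M$. So \eqref{eq:cover} bounds both $w(M\setminus N)$ and $w(N\setminus M)$ by $c_N(M)$, and
\begin{equation}\label{eq:close}
|w(M)-w(N)|\le c_N(M)\le\Lambda.
\end{equation}

\begin{algorithm}\label{alg:gen}
The input is a spanning subgraph $H$ of $H_0$.
\begin{enumerate}
\item If $H$ has no perfect matching, stop. Otherwise compute perfect matchings $M^-$ and $M^+$ of minimum and maximum weight.
\item Turn $M^-$ into $M^+$, one cycle of $M^-\sd M^+$ at a time. For a cycle with edges $e_1,f_1,\dots,e_r,f_r$ in order, where $e_i\in M^-$, first remove $e_1$. Then replace $e_{i+1}$ by $f_i$ for $i=1,\dots,r-1$, and finally add $f_r$. Call the resulting sequence of matchings, including $M^-$ and $M^+$, the \emph{sweep}.
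\item For each matching $N$ of the sweep, list a perfect matching of minimum $c_N$-cost if $N$ is not perfect, and $N$ itself if it is.
\item For each non-perfect $N$ of the sweep, run the search of Section~\ref{sec:search} and list the sets described there.
\end{enumerate}
\end{algorithm}

\begin{definition*}[Remote matching]
A matching $N$ of $H$ is \emph{remote} if it leaves exactly two vertices uncovered, these lie in the same proper component, and every perfect matching $M$ of $H$ has $c_N(M)>36\lambda$.
\end{definition*}

\begin{lemma}\label{lem:sweep}
If $H$ is admissible and Algorithm~\ref{alg:gen} lists no good matching, then the sweep contains a remote matching.
\end{lemma}

\begin{proof}
We have $w(M^-)\le k^*\le w(M^+)$. As $M^-$ is not good, $w(M^-)<k^*-74\lambda$. Each step of the sweep changes the weight by at most $2\lambda$. So the first matching $N$ of weight at least $k^*-38\lambda$ has weight less than $k^*-36\lambda$.

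If $N$ were perfect, it would be good. Hence it leaves exactly two vertices uncovered, both on one cycle of $M^-\sd M^+$. If the perfect matching listed for $N$ had cost at most $36\lambda$, it would be good by \eqref{eq:close}. Therefore $N$ is remote.
\end{proof}

\begin{lemma}\label{lem:genmain}
Let $H\subseteq H_0$ be admissible and let $N$ be remote. Then the search for $N$ lists a set that is splitting for $H$.
\end{lemma}

\subsection{Overview of the main proof}

The balls of Section~\ref{sec:bip} are replaced by the regions explored by Edmonds' search for a cheap augmenting path. Because $N$ is remote, this search runs for a long time.

If it creates a blossom of large mass, we cut along a blossom containing that one. The dual variables show that $M^*$ crosses one such blossom rarely. If all blossoms have small mass, the search behaves almost like a shortest-path computation. We then cut along the set of vertices reached by a suitable time.

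\subsection{The primal-dual search}\label{sec:search}

Let $u,v$ be the vertices not covered by $N$, let $Z$ be their component, and write $c=c_N$. We run one phase of Edmonds' minimum-cost perfect matching algorithm \cite{Edmonds} (see also \cite[Chapter~26]{Schrijver}), starting from the zero dual and growing a single tree from $u$. We recall the details.

The search maintains a laminar family $\mathcal B$ consisting of all singletons and of some larger odd sets, the \emph{blossoms}. The maximal members of $\mathcal B$ are the \emph{nodes}. Each $A\in\mathcal B$ has a value $y_A$, initially $0$. An edge $e$ is \emph{tight} if $c(e)=\sum_{A:\,e\in\delta(A)}y_A$. At time $0$ the node $\{u\}$ is \emph{outer} and all other nodes are \emph{unlabelled}. As time passes, the values of outer nodes rise at rate $1$, and those of \emph{inner} nodes fall at rate $1$. There are three kinds of events.

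\begin{itemize}
\item A tight edge joins an outer node to an unlabelled vertex $a\ne v$. Then $a$ joins the tree as an inner node, and its partner in $N$ joins as an outer node.
\item A tight edge joins two outer nodes. The odd cycle that it closes in the tree is shrunk to a new outer blossom of value $0$.
\item A tight edge joins an outer node to $v$. Then the search stops.
\end{itemize}

All blossoms are created outer, so none is ever expanded and all inner nodes are singletons. There are $O(n)$ events. Put $\pi(x)=\sum_{A\ni x}y_A$. The following standard properties hold at every time $\theta$.

\begin{enumerate}
\item[(S1)] Every edge $e$ satisfies $\sum_{A:\,e\in\delta(A)}y_A\le c(e)$. Blossoms have non-negative values, and $\sum_Ay_A=\theta$. In particular, $\pi(x)+\pi(z)\le c(xz)$ for every edge $xz$ between different nodes.
\item[(S2)] All labelled vertices lie in $Z$. Each outer node $B$ has a \emph{base} $b$, and $N$ matches the vertices of $B\setminus\{b\}$ among themselves. Either $b=u$, or $N$ matches $b$ to an inner vertex, the \emph{parent} of $B$. Each inner vertex is the parent of exactly one outer node. If $t(B)$ is the time at which $b$ was labelled, then $\pi(b)=\theta-t(B)$, and the parent $a$ has $\pi(a)=t(B)-\theta$. Unlabelled vertices have $\pi=0$.
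\item[(S3)] For each outer node $B$ with base $b$ and each $x\in B$, the subgraph induced by $B\setminus\{x\}$ has a perfect matching $N_{B,x}$ of cost $\pi(b)-\pi(x)$.
\item[(S4)] For each outer node $B$, the graph $H-B-v$ has a perfect matching that agrees with $N$ outside $Z$.
\item[(S5)] If the search stops at time $\theta$, then $H$ has a perfect matching of cost $\theta$.
\end{enumerate}

For (S3), take the usual matching of $B\setminus\{x\}$ by tight edges. It crosses a member of $\mathcal B$ inside $B$ once if that member avoids $x$, and not at all otherwise. Its cost is therefore $\sum_{A\subseteq B}y_A-\pi(x)$. For $x=b$ it is part of $N$ and costs $0$, which gives the formula. For (S4), switch $N$ along the alternating path from $u$ to $b$ and remove the edges inside $B$. Property (S5) is complementary slackness for the augmented matching.

We run the search until time $17\lambda$, unless it stops earlier. At time $\tau=16\lambda$ we assign a \emph{time stamp} $t(x)$ to every vertex. The vertices of an outer node $B$ and its parent get $t(B)$, and unlabelled vertices get $\tau$. The search lists all blossoms that it creates. If it reaches time $\tau$, it also lists all sets
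\[S_\theta=\{x:t(x)\le\theta\}.\]
These are $O(n)$ sets in total.

From now on, $H$ and $N$ are as in Lemma~\ref{lem:genmain}. By (S5) the search does not stop before time $17\lambda$. We record two inequalities. First, every matching inside a node $B$ costs at most $\mu(B)$. So (S2) and (S3) give, at time $\theta$,
\begin{equation}\label{eq:pot}
\pi(x)\ge\theta-t(B)-\mu(B)\qquad\text{for every vertex $x$ of an outer node $B$.}
\end{equation}
Second, $M^*$ crosses every odd set at least once and every singleton exactly once. Summing (S1) over $M^*$ gives, at any time,
\begin{equation}\label{eq:cross}
\sum_{A\text{ blossom}}y_A\bigl(|M^*\cap\delta(A)|-1\bigr)\le c(M^*)\le\Lambda,
\end{equation}
and every term on the left is non-negative.

\subsection{Cutting along a heavy blossom}

\begin{lemma}\label{lem:heavy}
If some outer node has mass more than $\lambda$ at time $\tau$, then one of the listed blossoms is splitting.
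\end{lemma}

\begin{proof}
This node is a blossom, because every vertex of $Z$ has mass at most $\lambda$. For $\theta\in[16\lambda,17\lambda]$, let $A_\theta$ be the node containing it at time $\theta$. The value of $A_\theta$ is rising at rate $1$ at that time. Hence \eqref{eq:cross}, applied at time $17\lambda$, gives
\[\int_{16\lambda}^{17\lambda}\bigl(|M^*\cap\delta(A_\theta)|-1\bigr)\,d\theta\le\Lambda.\]
Choose $\theta$ such that $A=A_\theta$ has $|M^*\cap\delta(A)|\le1+\Lambda/\lambda\le q$. We have $A\subseteq Z$ and $\mu(A)>\lambda$. It remains to bound $\mu(Z\setminus A)$ from below.

Let $N'$ be the perfect matching of $H-A-v$ from (S4). The component of $v$ in $M^*\sd N'$ is a path $P$. Its other end $x$ is not covered by $N'$, so $x\in A$. Its interior vertices are covered by $N'$, so they lie outside $A$. Thus
\[M=(N'\sd P)\cup N_{A,x}\]
is a perfect matching of $H$, and it agrees with $N$ outside $Z$.

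Every potential changes at rate at most $1$, so $|\pi|\le\theta$, and (S3) gives $c(N_{A,x})\le2\theta\le34\lambda$. As $N$ is remote,
\[36\lambda<c(M)\le\mu(Z\setminus A)+\mu(x)+34\lambda\le\mu(Z\setminus A)+35\lambda.\]
Therefore $\mu(Z\setminus A)>\lambda$.
\end{proof}

\subsection{Cutting along a time stamp}

In this subsection we assume that every outer node has mass at most $\lambda$ at time $\tau$. Nodes, labels and dual values refer to time $\tau$ unless stated otherwise. Call an outer node $B$ \emph{early} if $t(B)\le11\lambda$.

\begin{lemma}\label{lem:early}
Let $B$ be early, and let $xz$ be an edge of $H$ with $x\in B$ and $z\notin B$.
\begin{enumerate}
\item The vertex $z$ is inner or unlabelled, and $t(z)-t(B)\le\mu(B)+c(xz)\le3\lambda$.
\item If $B$ is a blossom, then $y_B\ge\mu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge in $Z$ costs at most $2\lambda$. By \eqref{eq:pot}, $\pi(x)\ge4\lambda$. If $z$ were in an outer node, then \eqref{eq:pot} would give $\pi(z)\ge-\lambda$, contradicting (S1). So $z$ is inner or unlabelled, and $\pi(z)=t(z)-\tau$. Now (S1) and \eqref{eq:pot} give
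\[c(xz)\ge\bigl(\tau-t(B)-\mu(B)\bigr)+\bigl(t(z)-\tau\bigr),\]
which proves the first statement.

Suppose that $B$ is a blossom, created at time $\theta_B$ by a tight edge $aa'$. At that time $c(aa')=\pi(a)+\pi(a')$. Applying \eqref{eq:pot} just after the shrinking, we get
\[2\lambda\ge c(aa')\ge2\bigl(\theta_B-t(B)-\lambda\bigr).\]
Hence $\theta_B\le t(B)+2\lambda\le13\lambda$. Since $B$ has been an outer node ever since, $y_B=\tau-\theta_B\ge3\lambda\ge\mu(B)$.
\end{proof}

For $\theta\in[0,11\lambda]$, the set $S_\theta$ consists of early nodes and their parents. Let $O_\theta$ be the set of edges of $M^*$ that join an outer node inside $S_\theta$ to a vertex outside $S_\theta$.

\begin{lemma}\label{lem:count}
For $\theta\in[0,11\lambda]$, the set $O_\theta$ is non-empty and $|M^*\cap\delta(S_\theta)|\le2|O_\theta|$.
\end{lemma}

\begin{proof}
Let $S_\theta$ contain $p$ inner vertices, and let $i$ of them be matched by $M^*$ to vertices outside $S_\theta$. By (S2), $S_\theta$ contains $p+1$ outer nodes. Each is odd, so an edge of $M^*$ leaves it. By Lemma~\ref{lem:early} no edge joins two of these nodes, so we obtain $p+1$ distinct edges. At most $p-i$ of them end at inner vertices of $S_\theta$, and the others belong to $O_\theta$. Thus $|O_\theta|\ge i+1$, while $|M^*\cap\delta(S_\theta)|=|O_\theta|+i$.
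\end{proof}

\begin{lemma}\label{lem:light}
Some set $S_\theta$ with $\theta\in[5\lambda,6\lambda]$ is splitting.
\end{lemma}

\begin{proof}
We first bound the number of crossings. Let $xz$ be an edge of $M^*$ that leaves an early node $B$ at $x$. It belongs to $O_\theta$ exactly when $t(B)\le\theta<t(z)$. By Lemma~\ref{lem:early}, this interval has length at most $\mu(B)+c(xz)$, and each edge leaves at most one early node. Therefore
\begin{align*}
\int_0^{11\lambda}|O_\theta|\,d\theta
&\le c(M^*)+\sum_{B\text{ early}}\mu(B)\,|M^*\cap\delta(B)|\\
&\le c(M^*)+\sum_{B\text{ early}}\mu(B)+\sum_{B\text{ early blossom}}y_B\bigl(|M^*\cap\delta(B)|-1\bigr)
\;\le\;3\Lambda,
\end{align*}
using the second part of Lemma~\ref{lem:early} and \eqref{eq:cross}. So some $\theta^*\in[5\lambda,6\lambda]$ has $|O_{\theta^*}|\le3\Lambda/\lambda$. By Lemma~\ref{lem:count}, $|M^*\cap\delta(S_{\theta^*})|\le q$. Also $S_{\theta^*}\subseteq Z$ by (S2).

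Next we find mass on both sides. Let $I\subseteq[0,11\lambda]$ be an interval of length $2\lambda$. Consider the early nodes $B$ that are left by an edge of $\bigcup_{\theta\in I}O_\theta$. For each of them, choose such an edge $x_Bz_B$, with $x_B\in B$, for which $t(z_B)$ is largest. Since no $O_\theta$ is empty, the intervals $[t(B),t(z_B))$ cover $I$. Each has length at most
\[\mu(B)+c(x_Bz_B)\le2\mu(B)+\mu(z_B).\]
The vertices $z_B$ are distinct, because they are ends of distinct edges of $M^*$, and they lie in no outer node. Hence these nodes $B$ and vertices $z_B$ together form a set $X_I\subseteq Z$ of mass at least $\lambda$.

Each interval $[t(B),t(z_B))$ meets $I$ and has length at most $3\lambda$. For $I=[0,2\lambda]$, all time stamps in $X_I$ are therefore at most $5\lambda$, so $X_I\subseteq S_{\theta^*}$. For $I=[9\lambda,11\lambda]$ they all exceed $6\lambda$, so $X_I\subseteq Z\setminus S_{\theta^*}$. Both sides have mass at least $\lambda=\gamma$.
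\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{lem:genmain}]
If some outer node has mass more than $\lambda$ at time $\tau$, apply Lemma~\ref{lem:heavy}. Otherwise apply Lemma~\ref{lem:light}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Algorithm~\ref{alg:gen} runs in polynomial time and lists $O(n^2)$ sets. By Lemmas~\ref{lem:sweep} and~\ref{lem:genmain}, it meets the hypothesis of Lemma~\ref{lem:branch} when $H_0$ is guessed correctly. We have $q=O(1/\eps)$, and we can take $d=\lceil\Lambda/\lambda\rceil=O(1/\eps)$. There are $n^{O(1/\eps)}$ guesses for $H_0$. The total time is $n^{O(1/\eps^2)}$.
\end{proof}

\section{Conclusion}

We have given a deterministic PTAS for \textsc{EM-opt} in bipartite graphs, even with binary weights, and an additive approximation scheme in general graphs. This answers the first question of \cite{DEW}. It answers the second with an additive guarantee, which is a PTAS when $k^*=\Omega(\nu)$.

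We were not able to prove a multiplicative guarantee for all $k$ in general graphs, not even with a constant ratio. The proof of Theorem~\ref{thm:bip} uses bipartiteness to decompose closed alternating walks into alternating cycles, in both Proposition~\ref{prop:dp} and Lemma~\ref{lem:ends}. Blossoms obstruct this decomposition. The proof of Theorem~\ref{thm:gen} avoids it, but the cuts found there may concern a part of the graph where $M^*$ has little weight. For that reason it measures progress by the mass of the whole graph.

The dependence on $\eps$ is a second open point. A running time polynomial in $1/\eps$ in Theorem~\ref{thm:gen} would put EM in \textbf{P}, by taking $\eps=1/n$.

\end{document}
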